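\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\N{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
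\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\Ent}{Ent}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}

\title{Covering entropy and ultraproduct embeddings via a union bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cN \subseteq \cM$ be separable tracial $\mathrm{W}^*$-algebras with $1$-bounded entropy $h^{\cU}(\cN:\cM) > c$. Jekel proved that $\cM$ embeds into the matrix ultraproduct $\cQ = \prod_{n \to \cU} M_n(\C)$ so that the entropy of $\cN$ in $\cQ$ still exceeds $c$, even when it is computed from full model-theoretic types. We give a short direct proof. In dimension $n$, we take the first $n$ microstate spaces from a fixed countable list and discard those with small covering number. By a union bound, some microstates for $\cM$ survive, and the survivors define the required embedding.
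\end{abstract}

\section{Introduction}

\subsection{Overview}

Voiculescu's free entropy theory \cite{VoiculescuFE2,VoiculescuFE3} studies a tracial $\mathrm{W}^*$-algebra through its \emph{microstates}, the matrix tuples whose moments are close to those of a generating tuple. Building on work of Jung \cite{Jung2007}, Hayes \cite{Hayes2018} defined the \emph{$1$-bounded entropy of $\cN$ in the presence of $\cM$}. It is the growth rate of the covering numbers, modulo unitary conjugation, of the microstates for $\cN$ that extend to microstates for $\cM$. We write $h^{\cU}(\cN:\cM)$ for the version with limits along a free ultrafilter $\cU$ on $\N$.

Enlarging $\cM$ can destroy this entropy. Jekel \cite{Jekel2023} showed that a well-chosen embedding into a matrix ultraproduct nevertheless loses arbitrarily little of it. This holds even for his \emph{covering entropy for types} $\Ent^{\cU}$, whose microstates must approximate the values of all formulas of continuous logic. Our purpose is to give a simpler proof of his result, which we restate and prove as Theorem \ref{thm:main2}.

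\begin{theorem}[{Jekel \cite[Theorem 1.1]{Jekel2023}}] \label{thm:main}
Fix a free ultrafilter $\cU$ on $\N$ and put $\cQ = \prod_{n \to \cU} M_n(\C)$. If $\cN \subseteq \cM$ are separable tracial $\mathrm{W}^*$-algebras and $c$ is a real number with $h^{\cU}(\cN:\cM) > c$, then some embedding $\iota: \cM \to \cQ$ satisfies
\[
\Ent^{\cU}(\iota(\cN):\cQ) > c \qquad \text{and} \qquad h^{\cU}(\iota(\cN):\cQ) > c.
\]
\end{theorem}

The idea is as follows. Take $b$ slightly larger than $c$. If a tuple in $\cQ$ has entropy less than $b$, then its representing matrices lie in sets $\{\phi < 0\}$ with covering number at most $e^{bn^2}$, for some formula $\phi$. Only countably many formulas $\phi_1, \phi_2, \dots$ need to be considered, so we can rule them all out before choosing the embedding. In dimension $n$, discard each of the sets $\{\phi_1 < 0\}, \dots, \{\phi_n < 0\}$ whose covering number is at most $e^{bn^2}$. Together the discarded sets have covering number at most $ne^{bn^2}$, which is too little to exhaust the microstates for $\cN$ in the presence of $\cM$. We build $\iota$ from microstates that remain.

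\subsection{Earlier work on embeddings into ultraproducts}

The proof in \cite{Jekel2023} has four stages.
\begin{enumerate}[(1)]
\item The quantity $h^{\cU}(\cN:\cM)$ is identified with the entropy of an existential type. This uses the representation of elements of $\cM$ as quantifier-free definable functions of the generators (\S 3.5 and \S 5.4 there).
\item A variational principle, proved from compactness of the type space, gives a full type with nearly the same entropy (\S 4.2 and \S 5.3).
\item That type is realized in $\cQ$, which embeds $\cN$ (\S 4.4).
\item A saturation argument extends the embedding to $\cM$ (\S 5.5).
\end{enumerate}
A parallel route gives the analogous theorem for free entropy in \cite{JekelModel}. The theory developed along the way has other uses, for instance in the work of Jekel and Kunnawalkam Elayavalli on random unitaries \cite{JKE}. We know of no other proof of Theorem \ref{thm:main} in the literature.

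Our argument does not construct a type first and realize it afterwards. It selects matrices for the generators of $\cN$ and $\cM$ at the same time, so stages (1), (2), and (4) are not needed. The only model-theoretic result we quote is {\L}o\'s's theorem.

The ingredients have precedents. Subadditivity of covering numbers is also the estimate behind Jekel's variational principle. Observation \ref{obs:comparison} is his description of microstates in the presence by a formula \cite[\S 5.4]{Jekel2023}. Lemma \ref{lem:countable} and the diagonal choice of microstates are standard (compare \cite[\S 3.2 and \S 4.4]{Jekel2023}). We include proofs of these facts.

Finding good matrices by showing that the bad ones are few goes back to von Neumann \cite{vN1942} and is central to \cite{VoiculescuFE3}. Jekel explains in \cite[\S 1.2]{JekelModel} how this method yields embeddings with trivial relative commutant, and in \cite[\S 4.5]{JekelModel} he compares it with his variational argument. What we add is a single exceptional set that handles every formula at once. Its definition imitates the usual proof that a measure on a second countable space is carried by its support, in which one discards all basic open sets of measure zero.

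\subsection{Outline}

In \S \ref{sec:formulas} we review formulas, and in \S \ref{sec:entropy} we recall the two entropies. The proof of Theorem \ref{thm:main} is in \S \ref{sec:proof}. Finally, \S \ref{sec:remarks} derives the formulation of the theorem for existential types and a consequence for random matrices.

\section{Formulas for tracial $\mathrm{W}^*$-algebras} \label{sec:formulas}

\subsection{Background and notation}

A tracial $\mathrm{W}^*$-algebra $\cM$ is a von Neumann algebra with a specified faithful normal tracial state $\tau$. Matrix algebras carry the normalized trace, and $\norm{X}_2 = \tau(X^*X)^{1/2}$. Embeddings are unital trace-preserving $*$-homomorphisms. Separable algebras are those generated by an $\N$-tuple.

We write $D_r^{\cM}$ for the closed operator norm ball of radius $r$, and $D_{\br}^{\cM} = \prod_{j \in J} D_{r_j}^{\cM}$ for $\br \in (0,\infty)^J$. A sequence $\bA^{(n)} \in D_{\br}^{M_n(\C)}$ defines a tuple $[\bA^{(n)}] \in D_{\br}^{\cQ}$. A statement holds for \emph{most $n$} if the set of $n$ for which it holds belongs to $\cU$.

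Recall that if $\bX$ generates $\cM$ and a tuple $\bX'$ in $\cQ$ has the same $*$-moments, then $\bX \mapsto \bX'$ extends to an embedding $\cM \to \cQ$. Indeed, the map $p(\bX) \mapsto p(\bX')$ on $*$-polynomials extends to a unitary $L^2(\cM) \to L^2(\mathrm{W}^*(\bX'))$, and conjugation by this unitary is the embedding.

\subsection{Formulas}

We use the language of Farah, Hart, and Sherman \cite{FHS2014}, with a fixed countable supply of variables. \emph{Formulas} are built in finitely many steps by the following rules.
\begin{itemize}
\item If $p$ is a non-commutative $*$-polynomial, then $\re \tr(p)$ and $\im \tr(p)$ are formulas.
\item If $\psi_1, \dots, \psi_m$ are formulas and $f: \R^m \to \R$ is continuous, then $f(\psi_1,\dots,\psi_m)$ is a formula. We call $f$ a \emph{connective}.
\item If $\psi$ is a formula and $t > 0$, then $\sup_{y \in D_t} \psi$ and $\inf_{y \in D_t} \psi$ are formulas.
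\end{itemize}
The metric $\norm{p - q}_2$ can be expressed using the first two rules. If the free variables of $\phi$ are among $\bx = (x_j)_{j \in \N}$, we write $\phi^{\cM}(\bX)$ for its value at $\bX \in \cM^{\N}$, with the quantifiers ranging over balls of $\cM$. The \emph{type} $\tp^{\cM}(\bX)$ is the map $\phi \mapsto \phi^{\cM}(\bX)$.

\begin{theorem}[{{\L}o\'s's theorem \cite[Theorem 5.4]{BYBHU2008}}] \label{thm:Los}
For every formula $\phi(\bx)$, every $\br \in (0,\infty)^{\N}$, and every sequence $\bA^{(n)} \in D_{\br}^{M_n(\C)}$,
\[
\phi^{\cQ}([\bA^{(n)}]) = \lim_{n \to \cU} \phi^{M_n(\C)}(\bA^{(n)}).
\]
\end{theorem}

\begin{lemma}[Separability of the language] \label{lem:countable}
There is a sequence of formulas $(\phi_k(\bx))_{k \in \N}$ with the following property. For every formula $\phi(\bx)$, every $\br \in (0,\infty)^{\N}$, and every $\delta > 0$, there is $k$ such that $|\phi_k^{\cM} - \phi^{\cM}| \leq \delta$ on $D_{\br}^{\cM}$ for all $\cM$.
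\end{lemma}

\begin{proof}
By rescaling the bound variables, we may assume that all quantifiers range over $D_1$. Call such a formula \emph{rational} if its $*$-polynomials have coefficients in $\Q[i]$ and its connectives are polynomials over $\Q$. Let $(\phi_k)$ enumerate the rational formulas with free variables among $\bx$.

We show by induction that, for any norm bounds on its free variables, each formula is bounded and is a uniform limit of rational formulas with no new free variables, uniformly in $\cM$. For $\re \tr(p)$ and $\im \tr(p)$, approximate the coefficients of $p$. For $f(\psi_1,\dots,\psi_m)$ with $|\psi_i| \leq C$, approximate $f$ on $[-C-1,C+1]^m$ by a rational polynomial $g$. Then approximate each $\psi_i$, using the uniform continuity of $g$ on that cube. Finally, taking a supremum or infimum over $D_1$ increases neither bounds nor uniform distances.
\end{proof}

\section{Entropy for types and entropy in the presence} \label{sec:entropy}

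\subsection{Covering entropy}

Let $F \subseteq \N$ be finite and let $\epsilon > 0$. The \emph{orbital $(F,\epsilon)$-ball} with center $\mathbf{C} \in M_n(\C)^{\N}$ consists of the tuples $\bA$ for which some unitary $U$ satisfies $\norm{A_j - UC_jU^*}_2 < \epsilon$ for all $j \in F$. Let $K_{F,\epsilon}^{\orb}(\Omega)$ be the least number of such balls needed to cover $\Omega \subseteq M_n(\C)^{\N}$. This number is monotone in $\Omega$ and subadditive under unions. We set $\log 0 = -\infty$.

\begin{definition}[{Jekel \cite[\S 4.1 and \S 4.3]{Jekel2023}}] \label{def:Ent}
For a formula $\phi(\bx)$ and $\br \in (0,\infty)^{\N}$, let
\[
\Gamma_{\br}^{(n)}(\phi) = \{ \bA \in D_{\br}^{M_n(\C)} : \phi^{M_n(\C)}(\bA) < 0 \}.
\]
For $\bX \in D_{\br}^{\cM}$, let
\begin{equation} \label{eq:Ent}
\Ent_{\br,F,\epsilon}^{\cU}(\tp^{\cM}(\bX)) = \inf_{\phi:\ \phi^{\cM}(\bX) < 0} \ \lim_{n \to \cU} \frac{1}{n^2} \log K_{F,\epsilon}^{\orb}(\Gamma_{\br}^{(n)}(\phi)).
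\end{equation}
For $\cN \subseteq \cM$, the entropy $\Ent^{\cU}(\cN:\cM)$ is the supremum of \eqref{eq:Ent} over all $\br$, $F$, $\epsilon$, and $\bX \in D_{\br}^{\cN}$.
\end{definition}

\begin{remark} \label{rem:neighborhoods}
In \cite{Jekel2023}, the infimum runs over the neighborhoods of $\tp^{\cM}(\bX)$. This gives the same number. Among types of tuples bounded by $\br$, the topology is that of pointwise convergence on formulas. So each condition $\phi < 0$ is open, and a basic neighborhood has this form with $\phi = \max_{i \leq m} |\psi_i - \psi_i^{\cM}(\bX)| - \delta$. The supremum in \cite{Jekel2023} also allows $\br$ that do not bound $\bX$. These do not affect it, since the microstate spaces increase with $\br$.
\end{remark}

\subsection{Entropy in the presence}

We use the orbital form of Hayes' definition, as in \cite[\S 5.4]{Jekel2023}.

\begin{definition}[Hayes \cite{Hayes2018}] \label{def:h}
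Let $\bX \in D_{\br}^{\cM}$ be an $\N$-tuple, and let $\bY \in D_{\bs}^{\cM}$ be a tuple over any index set. For a finite nonempty set $W$ of $*$-monomials and $\delta > 0$, put
\begin{align*}
\Delta_W(\bx,\by) &= \max_{w \in W} |\tr(w(\bx,\by)) - \tau(w(\bX,\bY))|, \\
\Gamma_{\br,\bs}^{(n)}(\bX:\bY;W,\delta) &= \{ \bA \in D_{\br}^{M_n(\C)} : \Delta_W(\bA,\bB) < \delta \text{ for some } \bB \in D_{\bs}^{M_n(\C)} \},
\end{align*}
and
\begin{equation} \label{eq:h}
h_{\br,\bs,F,\epsilon}^{\cU}(\bX:\bY) = \inf_{W,\delta} \ \lim_{n \to \cU} \frac{1}{n^2} \log K_{F,\epsilon}^{\orb}(\Gamma_{\br,\bs}^{(n)}(\bX:\bY;W,\delta)).
\end{equation}
Let $h_{\br,\bs}^{\cU}(\bX:\bY)$ be the supremum of \eqref{eq:h} over $F$ and $\epsilon$. When $\bX$ generates $\cN$ and $\bY$ generates $\cM$, this number is denoted by $h^{\cU}(\cN:\cM)$.
\end{definition}

The notation reflects the known independence of the generators and bounds (see \cite[Appendix A]{Hayes2018}). Our proof works with whichever generators and bounds are chosen and never changes them.

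\begin{observation} \label{obs:comparison}
In the setting of Definition \ref{def:h},
\[
\Ent_{\br,F,\epsilon}^{\cU}(\tp^{\cM}(\bX)) \leq h_{\br,\bs,F,\epsilon}^{\cU}(\bX:\bY).
\]
\end{observation}

\begin{proof}
Given $W$ and $\delta$, let $\phi(\bx) = \inf_{\by \in D_{\bs}} (\Delta_W(\bx,\by) - \delta)$. This is a formula, because only finitely many variables occur in $W$. Taking $\by = \bY$ shows that $\phi^{\cM}(\bX) < 0$. Moreover, $\Gamma_{\br}^{(n)}(\phi) = \Gamma_{\br,\bs}^{(n)}(\bX:\bY;W,\delta)$. Thus every term in the infimum \eqref{eq:h} also occurs in \eqref{eq:Ent}.
\end{proof}

\section{Exceptional sets and ultraproduct embeddings} \label{sec:proof}

\subsection{The exceptional sets}

We first collect the matrix tuples that could lead to small entropy. The construction refers neither to $\cM$ nor to $\cU$.

\begin{lemma}[Exceptional sets] \label{lem:exceptional}
Fix $\br \in (0,\infty)^{\N}$, a finite $F \subseteq \N$, $\epsilon > 0$, and $b \in \R$. There are sets $E_n \subseteq D_{\br}^{M_n(\C)}$, independent of $\cU$, with the following properties.
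\begin{enumerate}[(1)]
\item $K_{F,\epsilon}^{\orb}(E_n) \leq n e^{bn^2}$ for every $n$.
\item If $\bA^{(n)} \in D_{\br}^{M_n(\C)}$ and $\bA^{(n)} \notin E_n$ for most $n$, then
\[
\Ent_{\br,F,\epsilon}^{\cU}(\tp^{\cQ}([\bA^{(n)}])) \geq b.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
With $(\phi_k)$ as in Lemma \ref{lem:countable}, define
\[
E_n = \bigcup \left\{ \Gamma_{\br}^{(n)}(\phi_k) : k \leq n \text{ and } K_{F,\epsilon}^{\orb}(\Gamma_{\br}^{(n)}(\phi_k)) \leq e^{bn^2} \right\}.
\]
Then (1) holds by subadditivity.

For (2), let $\bA = [\bA^{(n)}]$, and let $\phi$ be a formula with $\phi^{\cQ}(\bA) = -3\delta < 0$. Lemma \ref{lem:countable}, applied to $\phi + \delta$, gives $k$ such that $\phi \leq \phi_k \leq \phi + 2\delta$ on $D_{\br}$ in every tracial $\mathrm{W}^*$-algebra. In particular, $\phi_k^{\cQ}(\bA) < 0$. By Theorem \ref{thm:Los}, for most $n$ we have
\[
n \geq k \qquad \text{and} \qquad \bA^{(n)} \in \Gamma_{\br}^{(n)}(\phi_k) \setminus E_n.
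\]
For these $n$, the set $\Gamma_{\br}^{(n)}(\phi_k)$ was not put into $E_n$. Therefore
\[
K_{F,\epsilon}^{\orb}(\Gamma_{\br}^{(n)}(\phi)) \geq K_{F,\epsilon}^{\orb}(\Gamma_{\br}^{(n)}(\phi_k)) > e^{bn^2}.
\]
So every term in the infimum \eqref{eq:Ent} is at least $b$.
\end{proof}

\subsection{Construction of the embedding}

It remains to choose microstates outside the exceptional sets.

\begin{proposition} \label{prop:embedding}
Let $\bX \in D_{\br}^{\cM}$ and $\bY \in D_{\bs}^{\cM}$ be $\N$-tuples that together generate $\cM$. If $b$ is real and $b < h_{\br,\bs,F,\epsilon}^{\cU}(\bX:\bY)$, then there is an embedding $\iota: \cM \to \cQ$ with
\[
\Ent_{\br,F,\epsilon}^{\cU}(\tp^{\cQ}(\iota(\bX))) \geq b.
\]
\end{proposition}

\begin{proof}
Take $E_n$ from Lemma \ref{lem:exceptional}. Enumerate the $*$-monomials in $(\bx,\by)$, let $W_m$ consist of the first $m$ of them, and write $\Omega_m^{(n)} = \Gamma_{\br,\bs}^{(n)}(\bX:\bY;W_m,1/m)$. For each fixed $m$,
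\[
\lim_{n \to \cU} \frac{1}{n^2} \log K_{F,\epsilon}^{\orb}(E_n) \leq b < \lim_{n \to \cU} \frac{1}{n^2} \log K_{F,\epsilon}^{\orb}(\Omega_m^{(n)}),
\]
so $\Omega_m^{(n)} \not\subseteq E_n$ for most $n$. Let $m(n)$ be the largest $m \leq n$ with $\Omega_m^{(n)} \not\subseteq E_n$, or $0$ if there is none. Then $m(n) \to \infty$ as $n \to \cU$.

If $m(n) \geq 1$, choose $\bA^{(n)} \in \Omega_{m(n)}^{(n)} \setminus E_n$, and then choose $\bB^{(n)} \in D_{\bs}^{M_n(\C)}$ with
\[
\Delta_{W_{m(n)}}(\bA^{(n)},\bB^{(n)}) < 1/m(n).
\]
Otherwise let both tuples be zero. Since $m(n) \to \infty$ along $\cU$, the tuple $([\bA^{(n)}],[\bB^{(n)}])$ has the same $*$-moments as $(\bX,\bY)$. Hence there is an embedding $\iota: \cM \to \cQ$ with $\iota(\bX) = [\bA^{(n)}]$. Since $\bA^{(n)} \notin E_n$ for most $n$, Lemma \ref{lem:exceptional} (2) gives the entropy bound.
\end{proof}

\begin{theorem} \label{thm:main2}
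If $\cN \subseteq \cM$ are separable, $c \in \R$, and $h^{\cU}(\cN:\cM) > c$, then there is an embedding $\iota: \cM \to \cQ$ with $\Ent^{\cU}(\iota(\cN):\cQ) > c$ and $h^{\cU}(\iota(\cN):\cQ) > c$.
\end{theorem}

\begin{proof}
Let $\bX \in D_{\br}^{\cN}$ and $\bY \in D_{\bs}^{\cM}$ be $\N$-tuples generating $\cN$ and $\cM$. By hypothesis, there are $F$, $\epsilon$, and $b$ with $c < b < h_{\br,\bs,F,\epsilon}^{\cU}(\bX:\bY)$. The embedding from Proposition \ref{prop:embedding} satisfies
\[
\Ent^{\cU}(\iota(\cN):\cQ) \geq \Ent_{\br,F,\epsilon}^{\cU}(\tp^{\cQ}(\iota(\bX))) \geq b > c.
\]
Now let $\bZ \in D_{\bt}^{\cQ}$ be any generating tuple for $\cQ$, over any index set. Observation \ref{obs:comparison}, applied in $\cQ$, gives
\[
h^{\cU}(\iota(\cN):\cQ) \geq h_{\br,\bt,F,\epsilon}^{\cU}(\iota(\bX):\bZ) \geq \Ent_{\br,F,\epsilon}^{\cU}(\tp^{\cQ}(\iota(\bX))) > c. \qedhere
\]
\end{proof}

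\section{Remarks on existential entropy and random matrices} \label{sec:remarks}

In \cite[\S 5.5]{Jekel2023}, the theorem is restated for the \emph{existential entropy} $\Ent_{\exists}^{\cU}(\cN:\cM)$, which is shown there to equal $h^{\cU}(\cN:\cM)$. That formulation also follows from Proposition \ref{prop:embedding}, without using the equality.

A formula is \emph{existential} if it has the form $\inf_{y_1 \in D_{t_1}} \cdots \inf_{y_m \in D_{t_m}} \psi$ with $\psi$ quantifier-free. A basic neighborhood of an existential type imposes strict upper bounds on finitely many existential formulas. Such formulas are closed under adding constants and, after renaming bound variables, under finite maxima. Hence, as in Remark \ref{rem:neighborhoods}, $\Ent_{\exists}^{\cU}(\cN:\cM)$ is obtained from Definition \ref{def:Ent} by allowing only existential $\phi$ in \eqref{eq:Ent}.

\begin{corollary}
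If $\cN \subseteq \cM$ are separable, $c \in \R$, and $\Ent_{\exists}^{\cU}(\cN:\cM) > c$, then some embedding $\iota: \cM \to \cQ$ satisfies
\[
\Ent_{\exists}^{\cU}(\iota(\cN):\cQ) \geq \Ent^{\cU}(\iota(\cN):\cQ) > c.
\]
\end{corollary}

\begin{proof}
Choose $\br$, $F$, $\epsilon$, and $\bX \in D_{\br}^{\cN}$ for which the existential version of \eqref{eq:Ent} exceeds $c$. Let $\bY \in D_{\bs}^{\cM}$ be an $\N$-tuple generating $\cM$. The formulas in the proof of Observation \ref{obs:comparison} are existential, so $h_{\br,\bs,F,\epsilon}^{\cU}(\bX:\bY) > c$. Proposition \ref{prop:embedding}, with $b$ strictly between these two numbers, gives the second inequality. The first holds because an infimum over fewer formulas is at least as large.
\end{proof}

Lemma \ref{lem:exceptional} also applies to random matrices. The type of $[\bA^{(n)}]$ depends on the ultrafilter, since by results of Alekseev and Thom \cite{AT2026} and of Ando and Goldbring \cite{AG2026} even the theory of $\cQ$ does. The exceptional sets do not, so one event of probability $1$ serves for all ultrafilters.

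\begin{corollary}
Let $\bA^{(n)} \in D_{\br}^{M_n(\C)}$ be random tuples on a common probability space, and let $a \in \R$. Suppose that, for all large $n$, each orbital $(F,\epsilon)$-ball contains $\bA^{(n)}$ with probability at most $e^{-an^2}$. Then almost surely
\[
\Ent_{\br,F,\epsilon}^{\cU}(\tp^{\cQ}([\bA^{(n)}])) \geq a \quad \text{for every free ultrafilter } \cU.
\]
\end{corollary}

\begin{proof}
Fix a rational $b < a$, and cover the corresponding set $E_n$ by at most $ne^{bn^2}$ orbital balls. For large $n$, their union contains $\bA^{(n)}$ with probability at most $ne^{(b-a)n^2}$, which is summable. By the Borel--Cantelli lemma, almost surely $\bA^{(n)} \notin E_n$ for all large $n$. Intersect these events over all rational $b < a$ and apply Lemma \ref{lem:exceptional} (2).
\end{proof}

\end{document}
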